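\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\SL}{{\mathrm{SL}_2(\C)}}
\newcommand{\PSL}{{\mathrm{PSL}_2(\C)}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\lcm}{\mathop{\mathrm{lcm}}\nolimits}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\ex}{\varepsilon}

\begin{document}

\title[On the image of the trace--free slice]
{On the image of the trace--free slice in the character variety of the $2$--fold branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

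\begin{abstract}
Let $K$ be a knot in $S^3$ with $2$--fold branched cover $B_2$. Nagasato and Yamaguchi defined a map $\hPhi$ from the trace--free $\SL$-characters of the knot group to the character variety of $B_2$, and showed that it is a $2$--fold branched covering whenever it is surjective. We give a necessary and sufficient condition for surjectivity, of homological nature, for all arborescent knots. For a knot with an alternating arborescent diagram, $\hPhi$ is surjective if and only if the bridge number is at most three. For any prime arborescent knot, surjectivity forces the knot to be built from at most $45$ rational tangles. We also settle the question for all torus knots, and we construct hyperbolic knots of arbitrarily large bridge number for which $\hPhi$ is surjective.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, for all arborescent knots and all torus knots, when every $\SL$-character of the $2$--fold branched cover comes from a trace--free character of the knot group.

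Let $K\subset S^3$ be a knot with exterior $E_K$ and $2$--fold branched cover $B_2$. Nagasato and Yamaguchi \cite{NY} constructed a map $\hPhi$ from the slice $S_0(E_K)$ of characters vanishing on meridians to the character variety $X(B_2)$. Their main theorem identifies the image with the fixed set of the covering involution, and shows that $\hPhi$ is two-to-one away from the metabelian characters. Thus the slice is a $2$--fold branched cover of the whole of $X(B_2)$ exactly when $\hPhi$ is surjective. They verified this for two--bridge knots and for pretzel knots of type $(p,q,r)$.

Later, Cornwell \cite{Co} and Nagasato \cite{Na} proved surjectivity for all knots of bridge number at most three, in connection with a conjecture of Ng \cite{Ng} on the abelian cord ring. Surjectivity also holds for torus knots with two odd parameters, where the covering involution is part of a circle action (compare \cite{PS}). In the other direction, Nagasato and Suzuki \cite{NS1,NS2} showed by explicit computation that $\hPhi$ is not surjective for the torus knots $T(4,5)$ and $T(5,6)$. Chen \cite{Ch} gave a method for computing the domain $S_0(E_K)$ for arborescent knots.

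We attach to an arborescent presentation of $K$ a set of \emph{states}, which are systems of $\C^*$-valued characters on the lifts of its Conway spheres. Theorem~\ref{thm:criterion} says that $\hPhi$ is surjective if and only if every state has degree at most two, and that otherwise $\hPhi$ misses infinitely many characters. The condition is a finite computation with abelian groups.

Two topological results follow from this criterion. For a knot with an alternating arborescent diagram, $\hPhi$ is surjective \emph{if and only if} the bridge number is at most three (Theorem~\ref{thm:alternating}). So the theorem of Cornwell and Nagasato has an exact converse in this class. For general arborescent knots the converse is false, but only by a bounded amount: a prime arborescent knot with surjective $\hPhi$ is built from at most $45$ rational tangles (Theorem~\ref{thm:bound}). We give an example with nine tangles. We do not determine the optimal constant between $9$ and $45$.

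These results suggest that surjectivity might bound the bridge number of any hyperbolic knot. Theorem~\ref{thm:hyperbolic} disproves this, even when $B_2$ is also required to be hyperbolic. Torus knots are classified in Proposition~\ref{prop:torus}.

Several of our tools come from earlier work. Bending is due to Thurston and to Johnson and Millson \cite{JM}, and Paoluzzi and Porti \cite{PP} applied it along Conway spheres. The use of torus knot exteriors to obstruct irreducible representations of graph manifolds goes back to Motegi \cite{Mo}, and was applied to branched covers by Zentner \cite{Ze}. The three--bridge knots met in Section~\ref{sec:alternating} belong to Jang's classification \cite{Ja}.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the map $\hPhi$. In Section~\ref{sec:states} we define states and prove the criterion. Section~\ref{sec:branches} studies the values of states on a separating torus. We apply this to alternating diagrams in Section~\ref{sec:alternating} and to general arborescent knots in Section~\ref{sec:bound}. The last section treats torus knots and hyperbolic knots of large bridge number.

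\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}
We write $\mu$ for a meridian of $K$ and $\tau$ for the covering involution of $B_2$. The group $\pi_1(B_2)$ is the subgroup of
\[
O_K=\pi_1(E_K)/\langle\!\langle\mu^2\rangle\!\rangle
\]
formed by the elements of even linking number with $K$, and $\tau$ acts on it as conjugation by $\mu$. Since $H_1(B_2;\Z)$ has odd order, every $\PSL$-representation of $\pi_1(B_2)$ lifts uniquely to $\SL$.

We use two standard facts on matrices.
\begin{itemize}
\item[(M1)] The matrices commuting with a non--central $g\in\SL$ are the linear combinations of $\I$ and $g$. Hence $g$ lies in a unique maximal abelian subgroup, and a non--abelian subgroup has centralizer $\{\pm\I\}$. Moreover, if conjugation by $C$ inverts $g$, then it inverts every element of $\SL$ commuting with $g$.
\item[(M2)] If $g,g'\in\SL$ have no common eigenvector, then $gg'-g'g$ is invertible, and conjugation by it inverts both $g$ and $g'$.
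\end{itemize}
The image in $\PSL$ of a maximal abelian subgroup of $\SL$ will be called \emph{axial}. An axial subgroup is isomorphic to $\C^*$ or $\C$, and distinct axial subgroups meet trivially.

\subsection{Review on the trace--free slice}
Let $X(M)$ denote the set of characters of $\SL$-representations of $\pi_1(M)$, and put $S_0(E_K)=\{\chi\in X(E_K)\mid\chi(\mu)=0\}$. The map $\hPhi\colon S_0(E_K)\to X(B_2)$ is given by
\[
\hPhi(\chi)(g)=(\sqrt{-1})^{lk(g,K)}\chi(g)
\]
on loops $g$ of even linking number.

\begin{theorem}[\cite{NY}]\label{thm:NY}
The image of $\hPhi$ is the fixed set $X(B_2)^\tau$. The metabelian characters in $S_0(E_K)$ are mapped bijectively onto the reducible characters of $\pi_1(B_2)$, and $\hPhi$ is two-to-one on the remaining characters.
\end{theorem}

An irreducible representation is determined up to conjugacy by its character \cite{CS}. So $\hPhi$ is surjective if and only if every irreducible $\rho\colon\pi_1(B_2)\to\SL$ is \emph{$\tau$-equivariant}, meaning that $\rho\circ\tau$ is conjugate to $\rho$.

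\begin{lemma}[\cite{Co,Na}]\label{lem:three}
If $K$ has bridge number at most three, then $\hPhi$ is surjective.
\end{lemma}
\begin{proof}
Let the meridians $\mu,\mu',\mu''$ generate $\pi_1(E_K)$. Then $a=\mu\mu'$ and $b=\mu\mu''$ generate $\pi_1(B_2)$, and $\tau$ inverts both. So $\tau$ preserves the traces of $a$, $b$ and $ab$, which determine a character.
\end{proof}

\subsection{Arborescent presentations}
An \emph{arborescent presentation} of $K$ (see \cite{BS}) is a decomposition of $B_2$ along $\tau$-invariant tori $T_e$, indexed by the edges of a finite tree. The vertices of the tree have valence one (\emph{leaves}) or three (\emph{nodes}).
\begin{itemize}
\item The piece at a leaf is a solid torus covering a rational tangle.
\item The piece at a node is $P\times S^1$, with $P$ a pair of pants. On it $\tau$ is the product of a reflection of $P$ preserving each boundary circle and a reflection of $S^1$.
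\end{itemize}
Each $T_e$ covers a Conway sphere, and $\tau$ acts on $H_1(T_e)$ as $-1$. A node exhibits $K$ as the closure of a sum of three tangles, and the boundaries of the summing disks lift to its fiber.

For a torus adjacent to a node with fiber $h$, the \emph{weight} of $x\in H_1(T_e)$ is the intersection number $|x\cdot h|$. The presentation is \emph{reduced} if the meridian of every leaf adjacent to a node has weight at least two. A leaf of weight one forms a collar together with its node, so both can be erased. A leaf of weight zero splits $K$ as a connected sum of two arborescent knots with fewer leaves. Hence every prime arborescent knot has a reduced presentation.

Each torus $T_e$ cuts $B_2$ into two complementary \emph{branches}. We use the same word for the corresponding subtrees, each of which includes the \emph{boundary edge} $e$. A branch $M$ is either a leaf, or consists of a \emph{root} node and two smaller branches $M_1,M_2$, its \emph{children}. The group $H_1(M)$ is generated by the homology of the tori in $M$, so $\tau$ acts on it as $-1$.

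\section{States and the image of $\hPhi$}\label{sec:states}

Fix an arborescent presentation of a knot $K$, not necessarily reduced.

\begin{definition}
A \emph{state} is a family of homomorphisms $\alpha_e\colon H_1(T_e)\to\C^*$ which kills the meridian of each leaf, and such that each node has at least one of the following properties.
\begin{itemize}
\item It is \emph{flat}: its three homomorphisms are restrictions of one homomorphism $H_1(P\times S^1)\to\C^*$.
\item It is \emph{active}: its three homomorphisms are non--trivial and kill the fiber.
\end{itemize}
The \emph{support} is the union of the closed edges with $\alpha_e\ne1$. The \emph{degree} is the number of active nodes plus the number of components of the support. States of a branch are defined in the same way, and the homomorphism on the boundary edge is the \emph{boundary value}.
\end{definition}

\begin{theorem}\label{thm:criterion}
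For an arborescent knot the following are equivalent.
\begin{enumerate}
\item The map $\hPhi\colon S_0(E_K)\to X(B_2)$ is surjective.
\item Only finitely many characters lie outside the image of $\hPhi$.
\item Every state has degree at most two.
\end{enumerate}
\end{theorem}

We prove the two non--trivial implications as separate propositions.

\begin{proposition}\label{prop:sufficient}
If every state has degree at most two, then every irreducible representation $\rho\colon\pi_1(B_2)\to\SL$ is $\tau$-equivariant.
\end{proposition}
\begin{proof}
Embed the tree in $B_2$ dually to the decomposition, and use it to base all fundamental groups. Let $\bar\rho$ be the projection of $\rho$ to $\PSL$. For each axial subgroup $A$, choose a homomorphism $\theta_A\colon A\to\C^*$ which is injective on the countable group $A\cap\operatorname{Im}\bar\rho$. For $A\cong\C$ one can take $z\mapsto e^{tz}$ with $t$ generic. Each group $\bar\rho(\pi_1(T_e))$ lies in some $A$, and we put $\alpha_e=\theta_A\circ\bar\rho$.

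If $\rho$ is abelian on the piece of a node, then that node is flat. Otherwise $\rho$ sends the fiber to $\pm\I$ by (M1). It then sends no boundary circle of $P$ to $\pm\I$, since any two of them generate $\pi_1(P)$. So the node is active. Thus $(\alpha_e)$ is a state.

Suppose that $\rho$ is abelian on every piece of a branch $M$, and that the support in $M$ is connected or empty. Two pieces joined by an edge of the support have images in the same maximal abelian subgroup, and the pieces off the support have central image. So $\rho$ is abelian on $\pi_1(M)$. With a base point in $M$ fixed by $\tau$, this gives
\begin{equation}\label{eq:invert}
\rho(\tau g)=\rho(g)^{-1}\qquad(g\in\pi_1(M)).
\end{equation}

Assume first that $\rho$ is abelian on every piece. By the same argument the support is disconnected, since $\rho$ is irreducible. So it has exactly two components, separated by an edge $e$ with $\alpha_e=1$. Take a fixed base point on $T_e$. Then \eqref{eq:invert} holds on both sides of $T_e$. Choose a non--central element in the image of each side. These two elements have no common eigenvector, since $\rho$ is irreducible. By (M1) and (M2), one matrix inverts both images, so $\rho$ is $\tau$-equivariant.

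Assume next that $\rho$ is non--abelian on the piece of some node. This node is active. So it is the only active node, and the support is connected. Hence $\rho$ is abelian on each of the three branches $M_1,M_2,M_3$ around it. Let $c_1,c_2,c_3$ be the boundary loops of $P$, with $c_1c_2c_3=1$. Take the base point on a fixed arc of $\tau$ joining $M_1$ to $M_2$, so that \eqref{eq:invert} holds for both of these branches.

A common eigenvector of $\rho(c_1)$ and $\rho(c_2)$ would be an eigenvector of $\rho(c_3)$, hence of the whole image by (M1). So there is none, and one matrix inverts the images of $\pi_1(M_1)$ and $\pi_1(M_2)$. These two groups generate the fundamental group of the complement $M_3'$ of $M_3$. Hence $\rho$ is $\tau$-equivariant on $M_3'$.

Now move the base point to a fixed point on $\partial M_3$, and write $\rho\circ\tau=C\rho C^{-1}$ on $\pi_1(M_3')$. The matrix $C$ inverts the non--central element $\rho(c_3)$, so it inverts $\rho(\pi_1(M_3))$ by (M1). By \eqref{eq:invert}, the equality $\rho\circ\tau=C\rho C^{-1}$ holds on $\pi_1(M_3)$ as well.
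\end{proof}

For the converse we realize states by representations. We regard $t\in\C^*$ as the M\"obius transformation $z\mapsto tz$.

\begin{lemma}\label{lem:realize}
Given a state of a branch $M$, there is a representation $\sigma\colon\pi_1(M)\to\PSL$ which equals the boundary value on $\partial M$, is conjugate to $\alpha_e$ on each $T_e$, and has the following properties.
\begin{enumerate}
\item If there is an active node, or if the support is disconnected, then the image of $\sigma$ lies in no axial subgroup.
\item If the support joins an active node to the boundary edge, then the image of $\sigma$ does not fix a prescribed point $z_0\in\{0,\infty\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction, the case of a leaf being clear. If the root is not active, it is flat. We use the given homomorphism to $\C^*$ on its piece and extend over the children.

Let the root be active, with boundary loops $c_1,c_2$ toward the children and $c=c_1c_2$ on $\partial M$. Let $g=\operatorname{diag}(l,l^{-1})$, $l\neq\pm1$, lift the value of the state on $c$. Let $t_i\ne\pm2$ be the trace of a lift of its value on $c_i$. The equations $\tr g_1=t_1$ and $\tr(g_1^{-1}g)=t_2$ have a unique solution for the diagonal entries of $g_1$. The equation $\det g_1=1$ then prescribes only the product of the two other entries. We may take either of them to be $1$, so that $g_1$ does not fix $z_0$. Send $c_1$, $c_2$ and the fiber to $g_1$, $g_1^{-1}g$ and $\I$, and conjugate the representations of the children to match.

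This gives (2). It also gives (1) when there is an active node, since $g_1$ and $g$ do not commute. If there is no active node and the support is disconnected, choose an edge with $\alpha_e=1$ separating two components, and conjugate the representation beyond it by a generic element.
\end{proof}

\begin{proposition}\label{prop:necessary}
If some state has degree at least three, then infinitely many irreducible characters of $\pi_1(B_2)$ are not fixed by $\tau$.
\end{proposition}
\begin{proof}
We shall choose an edge $e$, with branches $M$ and $M'$ and a fixed base point on $T_e$. We apply Lemma~\ref{lem:realize} to both sides, glue, and lift to an $\SL$-representation $\rho$. For $d\in\SL$ commuting with $\rho(\pi_1(T_e))$, let $\rho_d$ be equal to $\rho$ on $\pi_1(M)$ and to $d\rho d^{-1}$ on $\pi_1(M')$.

Suppose first that the support is connected. Then there are two active nodes, and we take $e$ between them. Arrange that $\pi_1(M)$ does not fix $0$ and that $\pi_1(M')$ does not fix $\infty$. For every diagonal $d$, the representation $\rho_d$ is irreducible and is non--abelian on both sides. By (M1), $\rho_d$ and $\rho_{d'}$ are conjugate only if $d'=\pm d$.

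Suppose that $\rho_d$ and $\rho_{d'}$ are both $\tau$-equivariant. By (M1) on $M$, we may use the same conjugating matrix $C$ for both. By (M1) on $M'$, we have $d^{-1}Cd=\pm d'^{-1}Cd'$. The matrix $C$ inverts the non--central diagonal group $\rho(\pi_1(T_e))$, so it inverts all diagonal matrices. Therefore $d^2=\pm d'^2$, and only finitely many $\rho_d$ are $\tau$-equivariant.

Suppose next that the support is disconnected. Take $e$ with $\alpha_e=1$ separating two components. The degree is the sum of the degrees on the two sides. So we may assume that $\rho$ is non--abelian on $M$ and non--central on $M'$. Now $d$ ranges over all of $\SL$. Each side has at most two invariant lines, so $\rho_d$ is irreducible for generic $d$. The centralizer $H$ of $\rho(\pi_1(M'))$ has dimension at most one, and $\rho_d$ is conjugate to $\rho_{d'}$ only if $d^{-1}d'\in H$.

If $\rho_d\circ\tau=C\rho_dC^{-1}$, then $\pm C$ is determined by the restriction to $M$, so it does not depend on $d$. Also $C\neq\pm\I$. Otherwise $\rho_d$ would extend to $O_K$ with $\mu\mapsto\I$, and would be trivial. So the conjugacy class of $C$ has dimension two. But the restriction to $M'$ forces $d^{-1}Cd$ to lie in one fixed coset of $H$. Hence $\rho_d$ is not $\tau$-equivariant for generic $d$.
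\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (1) implies (2). In view of Theorem~\ref{thm:NY}, Proposition~\ref{prop:necessary} shows that (2) implies (3), and Proposition~\ref{prop:sufficient} shows that (3) implies (1).
\end{proof}

\begin{corollary}\label{cor:montesinos}
The map $\hPhi$ is surjective for every arborescent knot with $X(B_2)$ finite. For a Montesinos knot with $r$ non--integral rational tangles, it is surjective if and only if $r\le3$.
\end{corollary}
\begin{proof}
The first statement is immediate. For $r\ge4$ there is a reduced presentation whose $r-2$ nodes share one fiber, and it has a state in which all of them are active. For $r\le3$ there is at most one node, so every state has degree at most two.
\end{proof}

\begin{remark}
Condition (3) is a finite check. Fix a set of nodes and a set of edges containing all edges at those nodes. Consider the families $(\alpha_e)$ which kill the meridians of the leaves and the fibers of the chosen nodes, are flat at the other nodes, and are trivial off the chosen edges. They form the character group of an explicitly presented abelian group. One needs only to test whether it has a connected component on which no chosen $\alpha_e$ is identically trivial.
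\end{remark}

\section{Boundary values of states}\label{sec:branches}

From now on the presentation is reduced and has at least one node. The aim of this section is to show that surjectivity of $\hPhi$ forces the three branches around some node to be small, in the sense of Definition~\ref{def:large}.

\subsection{Lines of a branch}
The \emph{excess} of a state of a branch $M$ is the number of its active nodes plus the number of components of its support which do not contain the boundary edge. For $\alpha\colon H_1(\partial M)\to\C^*$, let $\ex_M(\alpha)$ be the largest excess of a state with boundary value $\alpha$, or $-\infty$ if there is none. If $\hPhi$ is surjective and $M,M'$ are complementary, then Theorem~\ref{thm:criterion} gives
\begin{equation}\label{eq:tame}
\ex_M(\alpha)+\ex_{M'}(\alpha)\le1\qquad(\alpha\ne1).
\end{equation}

For $0\ne x\in H_1(\partial M)$, not necessarily primitive, put $Z(x)=\{\alpha\mid\alpha(x)=1\}$. The group $Z(x)\cap Z(y)$ has order $|x\cdot y|$, and is infinite if $x\cdot y=0$.

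\begin{definition}\label{def:large}
We call $x$ a \emph{line} of $M$ if $\ex_M\ge0$ on $Z(x)$. A line has \emph{defect at most $w$} if $\ex_M\ge1$ on $Z(x)$ outside a subgroup of order at most $w$. It is \emph{full} if this holds with $w=1$. The branch is \emph{large} if it has lines $x,x'$ of defects at most $w,w'$ with
\[
|x\cdot x'|\ge 2ww',
\]
and \emph{small} otherwise.
\end{definition}

The meridian of a leaf is a line, and a leaf is small.

Let $M$ have children $M_1,M_2$ and root fiber $h$. Choose bases $(c_1,h)$, $(c_2,h)$ and $(c,h)$ for the homology of $\partial M_1$, $\partial M_2$ and $\partial M$ with $c=c_1+c_2$ in the root piece. We identify the three lattices by these bases, with $c\cdot h=1$. If $\alpha_1(h)=\alpha_2(h)$, let $\alpha_1*\alpha_2$ take this common value on $h$, and the value $\alpha_1(c)\alpha_2(c)$ on $c$. Making the root flat gives
\begin{equation}\label{eq:flat}
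\ex_M(\alpha_1*\alpha_2)\ge\ex_{M_1}(\alpha_1)+\ex_{M_2}(\alpha_2).
\end{equation}
For $\alpha_1,\alpha_2,\alpha\in Z(h)\setminus\{1\}$, making the root active gives
\begin{equation}\label{eq:active}
\ex_M(\alpha)\ge\ex_{M_1}(\alpha_1)+\ex_{M_2}(\alpha_2)+1.
\end{equation}
If moreover $\alpha_1*\alpha_2=1$, then \eqref{eq:active} also holds for $\alpha=1$, since the root then lies in a new component of the support.

A branch adjacent to a node with fiber $h$ is \emph{visible} if it has a state with boundary value in $Z(h)\setminus\{1\}$. All lines of an invisible branch have weight one. In particular leaves are visible. A \emph{fork} is a branch whose two children are visible. By \eqref{eq:active}, the root fiber of a fork is a full line.

\begin{lemma}\label{lem:sum}
Let $x=pc+qh$ be a line of one child of $M$, and $y=nc+mh$ a line of the other, with $n\ne0$. Put
\[
k=\frac{|n|}{\gcd(p,n)},\qquad x*y=k\Bigl(x+\frac{pm}{n}h\Bigr).
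\]
Then $Z(x*y)=Z(x)*Z(y)$. So $x*y$ is a line of $M$, and its weight at the root is $\lcm(p,n)$. If $x$ has defect at most $w$, then $x*y$ has defect at most $kw$. For another line $x'$ of the same child, with factor $k'$, we have $(x*y)\cdot(x'*y)=kk'(x\cdot x')$.
\end{lemma}
\begin{proof}
For $\alpha=\alpha_1*\alpha_2$ we have $\alpha(x*y)=\alpha_1(x)^k\alpha_2(y)^{kp/n}$, which gives one inclusion. Conversely, let $\alpha\in Z(x*y)$. Since $n\ne0$, we can write $\alpha=\alpha_1*\alpha_2$ with $\alpha_2\in Z(y)$, and then $\alpha_1(x)^k=1$. Multiplying $\alpha_2(c)$ by an $n$-th root of unity $\zeta$, and $\alpha_1(c)$ by $\zeta^{-1}$, changes $\alpha_1(x)$ by $\zeta^{-p}$. This is an arbitrary $k$-th root of unity, so we can arrange $\alpha_1\in Z(x)$.

Let $G$ be the group of pairs in $Z(x)\times Z(y)$ which agree on $h$. Suppose that the excess is positive on $Z(x)$ outside a subgroup of order at most $w$. The preimage $F$ of that subgroup in $G$ has order at most $|n|w$. The kernel of the surjection $G\to Z(x*y)$ has order $\gcd(p,n)$. If this kernel lies in $F$, then the image of $F$ has order at most $kw$, and $\ex_M\ge1$ outside it by \eqref{eq:flat}. Otherwise every fiber of the surjection has a point outside $F$, and $\ex_M\ge1$ on all of $Z(x*y)$.

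The last formula holds because $x\mapsto x+(pm/n)h$ is linear of determinant one.
\end{proof}

\begin{lemma}\label{lem:two}
Every branch other than a leaf has lines $y,y'$ with $|y\cdot y'|\ge3$. In particular, every child has a line of non--zero weight.
\end{lemma}
\begin{proof}
Suppose that both children are leaves, with meridians $x,y$ of weights $p,n\ge2$. Then $h$ and $x*y$ are lines with intersection number $\pm\lcm(p,n)$. If $p=n=2$, then $c_1,c_2\mapsto-1$, $h\mapsto1$ extends to a non--trivial homomorphism $H_1(B_2)\to\{\pm1\}$, which is impossible. So $\lcm(p,n)\ge3$. The general case follows by induction from Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Small branches}
By Lemmas~\ref{lem:sum} and \ref{lem:two}, a branch with a large child is large. So every branch contained in a small branch is small.

\begin{proposition}\label{prop:center}
If $\hPhi$ is surjective, then there is a node whose three adjacent branches are small.
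\end{proposition}
\begin{proof}
Let $x$ and $y$ be lines of complementary branches, of defects at most $w$ and $v$. By \eqref{eq:tame}, the group $Z(x)\cap Z(y)$ is covered by two subgroups of orders at most $w$ and $v$. A group is never the union of two proper subgroups, so $|x\cdot y|\le\max(w,v)\le wv$.

Suppose that both branches are large, by means of lines $x,x'$ and $y,y'$ with defect bounds $w,w'$ and $v,v'$. The identity
\[
(x\cdot x')(y\cdot y')=(x\cdot y)(x'\cdot y')-(x\cdot y')(x'\cdot y)
\]
gives $4ww'vv'\le2ww'vv'$, which is absurd. So the complement of a large branch is small. Now take the root of a minimal large branch, or any node if no branch is large.
\end{proof}

\begin{lemma}\label{lem:full}
Suppose that $M$ is small and that its child $M_1$ has a full line $x$ of non--zero weight. Then $M_1$ is invisible and $M_2$ is visible.
\end{lemma}
\begin{proof}
Otherwise $M$ is a fork or $M_2$ is invisible. We claim that $y*x$ is then full for every line $y$ of $M_2$. Let $\alpha=\alpha_1*\alpha_2\neq1$ with $\alpha_1\in Z(x)$ and $\alpha_2\in Z(y)$. If $\alpha_1\ne1$, then $\ex_M(\alpha)\ge1$ by \eqref{eq:flat}. If $\alpha_1=1$, then $\alpha=\alpha_2\in Z(h)\setminus\{1\}$. So $M_2$ is visible, $M$ is a fork, and again $\ex_M(\alpha)\ge1$.

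If $M_2$ is not a leaf, Lemma~\ref{lem:two} now gives full lines $y*x$ and $y'*x$ which meet at least three times. If $M_2$ is a leaf with meridian $y$, then $M$ is a fork, and the full lines $h$ and $y*x$ meet at least twice. In both cases $M$ is large.
\end{proof}

\section{On alternating arborescent knots}\label{sec:alternating}

Call a tangle diagram \emph{positive} if it is built from copies of the one--crossing tangle $[1]$ by horizontal and vertical sums. By an \emph{alternating arborescent diagram} we mean the numerator closure of the horizontal sum of two positive tangles.

\begin{theorem}\label{thm:alternating}
Let $K$ be a knot with an alternating arborescent diagram. Then $\hPhi$ is surjective if and only if $K$ has bridge number at most three.
\end{theorem}

We first prove a statement which does not involve diagrams.

\begin{proposition}\label{prop:visible}
Suppose that $\hPhi$ is surjective and that every branch adjacent to a node is visible. Then one of the following holds.
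\begin{enumerate}
\item The bridge number of $K$ is at most three.
\item There is a node whose adjacent branches $M_1,M_2,M_3$ have two leaves each. Their root fibers $h_1,h_2,h_3$ have weight one at this node, and $|z\cdot(h_1*h_2)|=1$ for every line $z$ of $M_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every branch other than a leaf is a fork, so its root fiber is a full line. By \eqref{eq:tame}, the fibers of adjacent nodes therefore meet once. Let $M_1,M_2,M_3$ be the small branches given by Proposition~\ref{prop:center}. By Lemma~\ref{lem:full} their children are leaves, so each $M_i$ has at most two leaves.

Suppose that $M_1$ and $M_2$ both have two leaves. Choose the sections $c_1=h_1$ and $c_2=h_2$. By \eqref{eq:flat}, the complement of $M_3$ has excess at least two on $Z(h_1*h_2)\setminus\{1\}$. By \eqref{eq:tame}, every line of $M_3$ meets $h_1*h_2$ once. If $M_3$ is not a leaf, we obtain (2).

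In the remaining cases, after renumbering, $K$ is the closure of one of the horizontal sums
\[
R_1+R_3+R_2,\qquad \binom{R_1}{R_2}+R_3+R_4,\qquad \binom{R_1}{R_2}+\binom{R_3}{R_4}+V.
\]
Here the $R_i$ are rational tangles and the columns denote vertical sums. The tangle $V$ is a vertical twist, since its meridian meets $c_1+c_2$ once.

A rational tangle can be drawn with two maxima if all its ends point down. It can be drawn with one maximum and no minimum if one prescribed end points up and the others point down, because three--string braids act transitively on slopes. Turning a second end up adds no maximum. The same statements hold upside down.

Now lift the tangles out of the plane of the diagram to decreasing heights in the order $R_1,R_3,V,R_4,R_2$, with monotone connecting arcs. Then $R_1$ contributes two maxima, $R_3$ contributes one, and the others contribute none. This gives (1).
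\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternating}]
One direction is Lemma~\ref{lem:three}. Assume that $\hPhi$ is surjective.

The diagram gives an unreduced presentation whose leaves are the crossings and whose nodes are the sums. Every branch covers a positive tangle. Indeed, the numerator closure of $A+B$ is also the denominator closure of the vertical sum of $A$ with $B$ rotated by $\pi$, so any edge of the tree can be made outermost.

The boundary of each branch has Conway's standard basis $\xi,\eta$, formed by the fibers of horizontal and vertical sums respectively. In homology, a crossing imposes $\xi=\eta$. A horizontal sum imposes $\xi=\xi_1=\xi_2$ and $\eta=\eta_1+\eta_2$. A vertical sum imposes the same relations with $\xi$ and $\eta$ exchanged.

We claim that for each branch $M$ there are integers $a,b\ge1$ such that every element of $Z(a\eta-b\xi)$ extends to $H_1(M)$. Moreover $b\ge2$ if $M$ involves a horizontal sum, and $a\ge2$ if it involves a vertical sum. For a crossing take $a=b=1$. For a horizontal sum, the calculation in Lemma~\ref{lem:sum} gives
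\[
a=\lcm(a_1,a_2),\qquad b=a\Bigl(\frac{b_1}{a_1}+\frac{b_2}{a_2}\Bigr)\ge b_1+b_2.
\]
The vertical case is symmetric, and the claim follows by induction.

Erase leaves of weight one successively. By the claim no leaf of weight zero appears, so we reach a reduced presentation. If it has no node, then $K$ has bridge number at most two. Otherwise, each branch adjacent to a remaining node is isotopic to the corresponding branch of the original presentation.

Suppose that such a branch $M$ is not a leaf. Then it is not a solid torus. Indeed, by Lemma~\ref{lem:realize}(1) a state of a solid torus has no active node, so its boundary value kills the meridian, contrary to Lemma~\ref{lem:two}. Hence $M$ involves both kinds of sums, and has a line $a\eta-b\xi$ with $a,b\ge2$. So $M$ is visible, and Proposition~\ref{prop:visible} applies.

It remains to exclude case (2). We may assume that the node there is horizontal, with fiber $\xi$ and $\eta_1+\eta_2+\eta_3=0$. The fiber $h_i$ is $\xi$ or $\eta$ in the basis at its own node. Passing an erased node changes a class $a\eta-b\xi$ by adding a positive multiple of $a$ to $b$, or of $b$ to $a$. As $h_i$ has weight one, it follows that $\pm h_i=\eta_i-r_i\xi$ with $r_i\ge0$. Thus
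\[
\pm\, h_1*h_2=\eta_3+(r_1+r_2)\xi.
\]
This class meets the line $a\eta_3-b\xi$ of $M_3$ exactly $b+(r_1+r_2)a\ge2$ times, a contradiction.
\end{proof}

\begin{remark}
Consider Ng's homomorphism \cite{Ng} from the complexified abelian cord ring, modulo nilpotents, to the coordinate ring of $X(B_2)$. Its image consists of $\tau$-invariant functions, and it is an isomorphism for knots of bridge number at most three \cite{Co,Na}. By Theorem~\ref{thm:alternating}, for a knot with an alternating arborescent diagram it is an isomorphism exactly when the bridge number is at most three.
\end{remark}

\section{On the number of rational tangles}\label{sec:bound}

In general there can be invisible branches. They produce further knots with surjective $\hPhi$, but only for finitely many trees.

\begin{theorem}\label{thm:bound}
If $K$ is arborescent and $\hPhi$ is surjective, then every reduced presentation of $K$ has at most $45$ leaves. There is a knot of bridge number at least four, having a reduced presentation with nine leaves, for which $\hPhi$ is surjective.
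\end{theorem}

By Proposition~\ref{prop:center}, the first statement requires a bound on the size of small branches. We begin with the invisible ones.

\subsection{Invisible branches and twists}
Call a branch $M$ \emph{plain} if $\ex_M(1)=0$, that is, if only the trivial state has trivial boundary value.

\begin{lemma}\label{lem:invisible}
Let $M$ be a small branch which is not a leaf. Suppose that some $\gamma\in H_1(\partial M)$ satisfies $|x\cdot\gamma|=1$ for all lines $x$ of $M$, as happens if $M$ is invisible. Then $M$ is a fork. If $M$ is also plain, it has exactly two leaves.
\end{lemma}
\begin{proof}
We prove the first statement by induction. Suppose that the child $M_2$ is invisible. By Lemma~\ref{lem:two}, it has lines $y=c+mh$ and $y'=c+m'h$ with $|m-m'|\ge3$. Take a line $x=pc+qh$ of $M_1$ with $p\ne0$. Then
\[
x*y-x*y'=p(m-m')h
\]
meets $\gamma$ at most twice, so $\gamma=\pm h$. It follows that all lines of $M_1$ have weight one. So $M_1$ is not a leaf, and by induction it is a fork. It then has a full line of weight one, contrary to Lemma~\ref{lem:full}.

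Now let $M$ be a plain fork. Since $h$ is a line, we may choose the sections so that $c=\gamma$. Let $x=pc+qh$ and $y=nc+mh$ be any lines of $M_1$ and $M_2$. As $M$ is plain, no non--trivial boundary values of $M_1$ and $M_2$ satisfy $\alpha_1*\alpha_2=1$. This gives $\gcd(p,n)=1$. Since both children are visible, it also gives $p,n\ne0$. Hence $\pm x*y=pnc+(qn+pm)h$, and $|qn+pm|=1$.

So every line of $M_1$ meets $nc-mh$ once. If $M_1$ were not a leaf, it would be a fork by the first statement. It would then be a visible child with a full line of non--zero weight, contrary to Lemma~\ref{lem:full}. The same applies to $M_2$.
\end{proof}

Let $M$ be small, with root fiber $h$ and an invisible child $M_2$. We say that $M$ is obtained from $M_1$ by a \emph{twist along $h$} with \emph{companion} $M_2$. Every small branch is obtained from a leaf or a fork by a sequence of twists.

The companion is a fork, so it has a full line, and all its lines have weight one. By Lemma~\ref{lem:two}, we can choose the section $c_2$ so that $c$ is a line of $M_2$ and $c+\nu h$ is a full line of $M_2$, with $|\nu|\ge2$. Put
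\[
D(x)=x+\nu(x\cdot h)h.
\]
Under the resulting identification of $H_1(\partial M_1)$ with $H_1(\partial M)$, \eqref{eq:flat} gives
\begin{equation}\label{eq:twist}
\ex_M(\beta)\ge\ex_{M_1}(\beta)\ \text{ for all }\beta,\qquad
\ex_M(\beta\circ D^{-1})\ge\ex_{M_1}(\beta)+1\ \text{ if }\beta(h)\ne1.
\end{equation}
If $\beta(h)=1$, then $\beta\circ D^{-1}=\beta$.

\begin{lemma}\label{lem:twists}
A small branch contains neither two consecutive twists along the same slope nor three consecutive twists.
\end{lemma}
\begin{proof}
Let consecutive twists with data $h_i,\nu_i,D_i$ $(i=1,2,\dots)$ be applied to some branch. Choose a line $x$ of that branch with $a=x\cdot h_1\ne0$. For a set $S$ of indices, let $x_S$ be the result of applying the $D_i$ with $i\in S$ to $x$, in increasing order. By \eqref{eq:twist}, $x_S$ is a line of the final branch, and the excess is positive on $Z(x_S)$ outside the subgroup
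\[
Z(x)\cap\bigcap_{i\in S}Z(h_i).
\]
In particular, $x_S$ has defect at most $|a|$ if $1\in S$.

If $h_2=\pm h_1$, then $x_2$ and $x_{12}$ both have defect at most $|a|$, while $x_2\cdot x_{12}=\nu_1a^2$. So the branch is large.

Suppose that there are three twists and that the branch is small. By the previous case, $\delta=h_2\cdot h_3\ne0$. Put
\[
b_2=x_1\cdot h_2,\qquad b_3=x_1\cdot h_3,\qquad b=x_{12}\cdot h_3=b_3+\nu_2b_2\delta.
\]
We have
\[
x_1\cdot x_{12}=\nu_2b_2^2,\qquad x_1\cdot x_{13}=\nu_3b_3^2,\qquad x_{12}\cdot x_{123}=\nu_3b^2.
\]
All these lines have defect at most $|a|$, so smallness gives $|b_2|,|b_3|,|b|<|a|$.

If $b_2\ne0$, then $2|\delta|\le|b-b_3|<2|a|$. If $b_2=0$, then $x_1$ is a multiple of $h_2$, and $|\delta|\le|b_3|<|a|$. In both cases $x_{23}$ has defect at most $|\delta|<|a|$. But $x_{23}\cdot x_{123}=\nu_1a^2$, so the branch is large, a contradiction.
\end{proof}

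\subsection{The size of small branches}
Let $u(M)$ be the largest integer $u$ such that $\ex_M\ge u$ on the whole of $Z(x)$, including $1$, for some line $x$. By Lemma~\ref{lem:sum} and \eqref{eq:flat}, we have $u(M)\ge u(M_i)$ for each child $M_i$.

If $M$ is not plain, then $u(M)\ge1$. To see this, we may assume that both children are plain. Then they have non--trivial boundary values with $\alpha_1*\alpha_2=1$, and \eqref{eq:active} gives $\ex_M\ge1$ on all of $Z(h)$.

\begin{proposition}\label{prop:size}
A small branch $M$ with $u(M)=0$, $1$ or $2$ has at most $12$, $13$ or $21$ leaves respectively.
\end{proposition}
\begin{proof}
A companion which is not plain has a line $s$ of weight one with positive excess on all of $Z(s)$. Then $x*s$ is full for every line $x$ of the other child. By Lemma~\ref{lem:two} and smallness, that other child is a leaf.

A twist applied to a fork must be along the root fiber of the fork, by Lemma~\ref{lem:full}. This line remains full by \eqref{eq:twist}, so a second twist would be along the same slope. Lemmas~\ref{lem:invisible} and \ref{lem:twists} now show that every small branch has one of two forms:
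\begin{itemize}
\item[(a)] a leaf followed by at most two twists, where the first companion is a fork and the second has two leaves;
\item[(b)] a fork followed by at most one twist, whose companion has two leaves.
\end{itemize}
A small branch without a full line has form (a) with plain companions, so it has at most five leaves.

Let $F$ be a small fork with $u(F)\le2$, root fiber $h$ and children $F_1,F_2$. If neither child has a full line, then $F$ has at most $10$ leaves.

Suppose that $F_1$ has a full line. By Lemma~\ref{lem:full}, every full line of either child is a multiple of $h$. Hence $\ex_{F_1}\ge\max(1,u(F_1))$ on $Z(h)\setminus\{1\}$. Choose a boundary value $\alpha_2\in Z(h)\setminus\{1\}$ of $F_2$, and apply \eqref{eq:active} with $\alpha_1=\alpha_2^{-1}$. We get
\[
u(F)\ge\max(1,u(F_1))+\ex_{F_2}(\alpha_2)+1.
\]
So in this case $u(F)=2$, $u(F_1)\le1$, and $F_2$ has no full line.

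If $u(M)\le1$, all forks in $M$ therefore have at most $10$ leaves, and $M$ has at most $13$. If $u(M)=0$, all companions are plain as well, and $M$ has at most $12$. Finally, if $u(M)=2$, all forks in $M$ have at most $13+5=18$ leaves, and $M$ has at most $21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $M_1,M_2,M_3$ be the small branches given by Proposition~\ref{prop:center}. Each $M_i$ has a state with trivial boundary value and excess at least $u(M_i)$. These states fit together, so $\sum u(M_i)\le2$ by Theorem~\ref{thm:criterion}. By Proposition~\ref{prop:size}, the number of leaves is at most
\[
\max(21+12+12,\ 13+13+12)=45.
\]

For the example, take a central node with fiber $h$ and sections satisfying $c_1+c_2+c_3=0$. On its $i$-th boundary torus put
\[
s_i=c_i+h,\qquad g_i=c_i-2h,\qquad \lambda_i=s_i+18g_i=19c_i-35h.
\]
Attach there a branch $M_i$ whose root has fiber $g_i$ and whose children are a leaf and a trefoil exterior. The latter is a branch with two leaves, of weights $2$ and $3$. Glue its meridian to the fiber $g_i$ and use its longitude as the section. This identifies the boundary lattice of the leaf with $H_1(\partial M_i)$, and we give the leaf the meridian $\lambda_i$. Choose the handedness of the trefoil so that $\nu=6$. Then $D(\lambda_i)=s_i$, as $\lambda_i\cdot g_i=-3$.

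This is a reduced presentation with nine leaves. The first homology is that of the Seifert space obtained by killing $\lambda_1,\lambda_2,\lambda_3$ in the central piece. Its order $19^2\cdot105$ is odd, so the branch set is a knot.

A state of the trefoil exterior is either a homomorphism on its first homology, or has an active node and a non--trivial boundary value killing the trefoil fiber. In both cases it is trivial if it kills the meridian. So the root of $M_i$ is never active. Consequently:
\begin{itemize}
\item a non--trivial state of $M_i$ has connected support containing the boundary edge;
\item its boundary value $\alpha_i$ lies in $Z(\lambda_i)\cup Z(s_i)$;
\item it has at most one active node, and if it has one, then $\alpha_i\in Z(s_i)\setminus Z(g_i)$.
\end{itemize}
Thus every non--trivial state of $B_2$ has connected support. If the central node is active, then no other node is, since $Z(h)\cap Z(s_i)=\{1\}$.

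Suppose that the central node is flat and that $M_1$ and $M_2$ contain active nodes. Let $t$ be the common value on $h$. Then $\alpha_1(c_1)=\alpha_2(c_2)=t^{-1}$, so $\alpha_3(g_3)=1$. Since $\alpha_3$ kills $\lambda_3$ or $s_3$, it kills $s_3-g_3=3h$. Hence $\alpha_1(g_1)=t^{-3}=1$, a contradiction. By symmetry every state has degree at most two, and $\hPhi$ is surjective.

The fibers of adjacent nodes are distinct, so $B_2$ has six JSJ tori. A manifold of Heegaard genus two has at most two \cite{Ko}. Hence the bridge number is at least four.
\end{proof}

\section{Knots of large bridge number}\label{sec:large}

Theorem~\ref{thm:bound} bounds the bridge number of prime arborescent knots with surjective $\hPhi$. We now look at two classes of knots in which there is no such bound.

\begin{proposition}\label{prop:torus}
Let $K=T(p,q)$ with $p\ge2$ and $q\ge3$ odd. Then $\hPhi$ is surjective if and only if $p$ is odd, $p=2$ or $q=3$.
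\end{proposition}
\begin{proof}
If $p$ is odd, the center of the knot group contains an element of odd linking number $pq$. So $\tau$ is an inner automorphism of $\pi_1(B_2)$. If $p=2$ or $q=3$, Lemma~\ref{lem:three} applies.

Let $p\ge4$ be even and $q\ge5$. Killing the center of the knot group maps $O_K$ onto $\langle\mu,y\mid\mu^2,y^q,(\mu y)^p\rangle$. The image of $\pi_1(B_2)$ is
\[
\langle y_1,y_2\mid y_1^q,\ y_2^q,\ (y_1y_2)^{p/2}\rangle,
\]
where $y_1=y$ and $y_2=\mu y\mu$ are exchanged by $\tau$. Choose matrices for $y_1$ and $y_2$ with traces $2\cos(\pi/q)$ and $2\cos(2\pi/q)$, whose product has trace $2\cos(2\pi/p)$. They define a $\PSL$-representation. The squared traces of $y_1$ and $y_2$ differ, so the character of its lift to $\pi_1(B_2)$ is not fixed by $\tau$.
\end{proof}

\begin{theorem}\label{thm:hyperbolic}
There are hyperbolic knots of arbitrarily large bridge number for which $B_2$ is hyperbolic and $\hPhi$ is surjective.
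\end{theorem}

The construction rests on the familiar fact that exchanging two conjugate generators of a group preserves all $\SL$-characters. Let $L=K_0\cup U$ be a two--bridge link with odd linking number. Its group is generated by a meridian $\mu$ of $K_0$ and a meridian $a$ of the unknot $U$. Let $\lambda$ be the preferred longitude of $U$ commuting with $a$. Write $K_m\subset S^3$ for the image of $K_0$ after the surgery on $U$ which kills $a\lambda^m$.

\begin{lemma}\label{lem:even}
If $m$ is even, then $\hPhi$ is surjective for $K_m$.
\end{lemma}
\begin{proof}
The element $\lambda$ has odd linking number with $K_m$, and $a=\lambda^{-m}$ has even linking number. So $\pi_1(B_2)$ is generated by $a$ and $b=\mu a\mu$, which are exchanged by $\tau$. They are conjugate in $\pi_1(B_2)$ by the element $\mu\lambda$. Hence $\tau$ preserves the traces of $a$, $b$ and $ab$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
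Fix an odd $q\ge3$. The torus link $T(2,2q)$ is the plat closure of the four--string braid $\sigma_2^{2q}$. Its group is $\langle a,\mu\mid(a\mu)^q=(\mu a)^q\rangle$, with $\lambda=(a\mu)^qa^{-q}$. Define a homomorphism $f$ to the symmetric group on $q+2$ letters by
\[
f(a)=(1\ 2\ \cdots\ q+2),\qquad f(a\mu)=(1\ 2\ \cdots\ q).
\]
Then $f(\mu)$ is a $3$--cycle and $f(\lambda)=f(a)^{-q}$.

Put $N=(q+2)!$, and let $L$ be the plat closure of $\sigma_2^{2q}\sigma_1^{-2N}\sigma_2^{2N}$. It is obtained from $T(2,2q)$ by $\pm1/N$ surgeries on two circles, each surrounding two strands. Its linking number is odd because $N$ is even. The $N$-th power of every permutation is trivial, so $f$ induces a homomorphism on the group of $L$, trivial on the meridians of these two circles. The preferred longitude of $U$ changes by a power of $a^N$, so still $f(\lambda)=f(a)^{-q}$.

There are infinitely many even $m$ with $qm\equiv1\pmod{q+2}$. For these, $f$ descends to the group of $K_m$. Its image is transitive on $q+2$ letters, and meridians map to $3$--cycles. So at least $(q+2)/3$ meridians are needed to generate the group, and $K_m$ has bridge number at least $(q+2)/3$. By Lemma~\ref{lem:even}, $\hPhi$ is surjective.

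The two--bridge link $L$ is not a torus link, so it is hyperbolic \cite{Me}. By Thurston's Dehn surgery theorem \cite{Th}, $K_m$ is hyperbolic for large $|m|$.

Let $J\subset S^3$ be the preimage of $U$ in the $2$--fold cover branched along the unknot $K_0$. It is a knot since the linking number is odd. Lifting the bridge sphere of $L$ shows that $J$ has bridge number at most two. If $J$ were not hyperbolic, its exterior would therefore be Seifert fibered, and the covering involution would preserve a Seifert fibration \cite{MS}. The involution acts freely on the boundary torus, so it preserves the orientation of the fibers, and its axis would be a fiber. The exterior of $L$ would then have a Seifert fibered double cover, which is impossible.

So $J$ is hyperbolic. For even $m$, the $2$--fold branched covers of the knots $K_m$ are Dehn fillings of the exterior of $J$ along distinct slopes. They too are hyperbolic for large $|m|$.
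\end{proof}

\end{document}
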